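\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tog}{\mathbin{\triangle}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}

\title[Lattices and affine Kac--Moody algebras]{Distributive lattices and faithful representations of affine Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A lattice model of a Kac--Moody algebra is a representation on a distributive lattice of ideals of a labelled poset, in which the Chevalley generators add and remove single elements with nonzero coefficients. Green's full heaps give models of most untwisted affine algebras, but the centre acts on them as zero. We prove that an affine Kac--Moody algebra, twisted or untwisted, has a faithful lattice model if and only if it is not of type $E_8^{(1)}$. The faithful models are explicit, with bases indexed by pairs of reverse plane partitions on the two halves of a full heap.

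Models also exist in type $E_8^{(1)}$, but whatever the poset and the coefficients, the kernel is the centre and the model is not integrable. The proof rests on a rigidity theorem: every model over a simply laced tree is governed by a system of rational functions. The same theorem shows that $E_8$ has no model on a finite lattice, and that simply laced trees of indefinite type have no models at all.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The ideals of a poset labelled by a Dynkin diagram carry natural raising and lowering operators, which add or remove one element with a given label. For suitable posets and coefficients, these operators satisfy the relations of the corresponding Kac--Moody algebra. We then speak of a \emph{lattice model}. The Gelfand--Tsetlin bases of $\mathfrak{sl}_n$ are the oldest examples.

Following Wildberger's work in finite type \cite{Wi}, Green \cite{G1} showed that the ideals of a full heap give a lattice model with all coefficients equal to $1$. His main theorem \cite[Theorem 7.10]{G1} constructs in this way the untwisted affine algebras other than $E_8^{(1)}$, $F_4^{(1)}$ and $G_2^{(1)}$, modulo their centres. Full heaps have since been classified by Green \cite{G2} and McGregor-Dorsey \cite{M}. Strayer \cite{S} has shown that they and the finite minuscule posets account for all representations of this minuscule kind. In that setting, therefore, neither the centre nor the missing types can be recovered.

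In this paper we allow arbitrary labelled posets and arbitrary nonzero coefficients, and we determine which affine algebras can then be constructed together with their centres. The answer is all of them except $E_8^{(1)}$. To obtain a faithful model, we cut a full heap in two, turn the lower half upside down, and take the product with an infinite chain. The coefficients are rational numbers given by a product formula. These models are not integrable, and in types $D_l^{(1)}$ and $E_l^{(1)}$ no model with a least element can be.

Some faithful models are classical. The Fock spaces of \cite{DJKM}, in their bases of partitions or strict partitions, cover the types $A_l^{(1)}$, $C_l^{(1)}$, $A_{2l}^{(2)}$ and $D_{l+1}^{(2)}$. Type $A$ also has an extensive theory of thin modules; see \cite{BMRT,FrM} for recent work. In finite type, Donnelly has studied representations on lattices systematically \cite{D}. The closest precedent for our construction is the use of reverse plane partitions on finite minuscule posets by Donnelly, Dunkum and White \cite{DDW}.

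Our tools come from the theory of Yangians, although we never need that theory. The rational functions $\Psi_i^I$ below are its $\ell$-weights, also called charge functions. Reading matrix coefficients from their residues is a standard device (see \cite{LY}), and growing an ideal at their poles is the idea of the Frenkel--Mukhin algorithm \cite{FM}. The level zero model that we use in type $E_8^{(1)}$ is a specialization of the difference operators of Gerasimov, Kharchev, Lebedev and Oblezin \cite{GKLO}; see also \cite[Appendix B]{BFN}. Double poles are known to obstruct particular constructions of this kind, for example in type $D_4^{(1)}$ \cite{BY}. To exclude \emph{all} constructions, we have to show that the rational functions are present in every model.

Here is where the results may be found. The faithful models are constructed in Theorem~\ref{cut}, and the rigidity theorem is Theorem~\ref{rigid}. Type $E_8^{(1)}$ is treated in Theorem~\ref{e8}, and the classification for all affine algebras, which is our main result, is Theorem~\ref{main}. Trees of indefinite type are excluded in Proposition~\ref{types}, and finite models of $E_8$ in Proposition~\ref{least}.

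\section{Lattice models over Dynkin diagrams}

Let $A=(a_{ij})$ be an indecomposable symmetrizable generalized Cartan matrix of size at least $2$, with Dynkin diagram $\Gamma$ and vertex set $P$. We write $i\sim j$ if $i$ and $j$ are adjacent. Let $\g=\g(A)$ be the Kac--Moody algebra over $\C$. Its derived algebra $\g'$ is generated by $e_i,f_i,h_i$ $(i\in P)$, subject to the Chevalley--Serre relations \cite[Theorem 9.11]{K}.

\begin{definition}
A \emph{labelled poset} over $\Gamma$ is a nonempty poset $E$ with a map $\e:E\to P$ and a chosen ideal $I_0$. A \emph{state} is an ideal that differs from $I_0$ in finitely many elements. The states form a distributive lattice $\B$.

An element $x$ is \emph{addable} at a state $I$ if it is minimal in $E\setminus I$, and \emph{removable} if it is maximal in $I$. In either case $x$ is \emph{active} at $I$, and \emph{toggling} $x$ produces the state $I\tog x$. We require that each state have finitely many active elements, and that each element be active at some state.
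\end{definition}

The first requirement makes the sums in Definition~\ref{model} finite. The second only discards elements that play no part. We call two elements \emph{compatible} if no element lies strictly between them.

\begin{remark}\label{basic}
An element $x$ is active at $I$ precisely when $I$ contains every element strictly below $x$ and no element strictly above $x$. We use the following facts freely.

(i) Let $x\ne y$ be active at $I$. If they are incomparable, then $x$ is active at $I\tog y$. Otherwise one covers the other, only the lower one lies in $I$, and $x$ is not active at $I\tog y$.

(ii) A finite set $S$ of pairwise compatible elements is active at some state: add to $I_0$ everything strictly below a member of $S$, and remove everything strictly above a member of $S$. The states at which $S$ is active form a convex sublattice, so any two are joined by toggles that keep $S$ active. Similarly, the finite convex subsets of $E$ are the sets $I'\setminus I$ for states $I\subseteq I'$.

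(iii) A closed sequence of toggles can be made empty by cancelling consecutive toggles of one element and interchanging consecutive toggles of incomparable elements. To see this, move all removals before all additions. What remains is a pair of linear extensions of one finite poset, and these differ by such interchanges.
\end{remark}

\begin{definition}\label{model}
Choose nonzero complex numbers $c(I,x)$ and $c'(I,x)$ for each state $I$ and each $x$ addable at $I$. On the vector space with basis $\{v_I:I\in\B\}$, define
\[
X_iv_I=\sum_{\substack{x\text{ addable}\\ \e(x)=i}}c(I,x)\,v_{I\cup x},
\qquad
Y_iv_I=\sum_{\substack{x\text{ removable}\\ \e(x)=i}}c'(I\setminus x,x)\,v_{I\setminus x}.
\]
These data form a \emph{lattice model}, or \emph{model}, if $e_i\mapsto X_i$, $f_i\mapsto Y_i$ defines a representation of $\g'$ in which each $h_i$ acts diagonally, say by $h_iv_I=H_i(I)v_I$. The model is \emph{integrable} if all $X_i$ and $Y_i$ are locally nilpotent.
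\end{definition}

The relations involving $[h_i,e_j]$ and $[h_i,f_j]$ say that
\begin{equation}\label{wt}
H_i(I\cup y)=H_i(I)+a_{i,\e(y)}\qquad(y\text{ addable at }I).
\end{equation}

Suppose that $A$ is affine, so that $\g=\g'\oplus\C d$. As in \cite{G1}, we extend a model to $\g$ by letting $d$ multiply $v_I$ by the number of elements labelled $0$ in $I\setminus I_0$, minus the number in $I_0\setminus I$. By \eqref{wt}, the canonical central element $K$ acts as a scalar, called the \emph{level}.

\begin{lemma}\label{kernel}
The kernel of a model of an affine algebra $\g$ is $\C K$ if the level is zero, and is $0$ otherwise.
\end{lemma}

\begin{proof}
Every ideal of $\g$ contains $\g'$ or lies in the centre $\C K$ \cite[Proposition 1.7]{K}. Since $E$ is nonempty, some $X_i$ is nonzero.
\end{proof}

Let $\mu$ be an automorphism of a simply laced affine diagram such that no orbit contains two adjacent vertices. The \emph{folded} matrix $\overline A$ is indexed by the orbits, with $\overline a_{OO'}=\sum_{i\in O}a_{ij}$ for any $j\in O'$. Every affine diagram that is not simply laced arises in this way \cite[14.1.5]{L}, as follows.
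\[
\begin{array}{c|ccccc}
\overline A&A_1^{(1)}&B_l^{(1)}&C_l^{(1)}&F_4^{(1)}&G_2^{(1)}\\
A&A_3^{(1)}&D_{l+1}^{(1)}&A_{2l-1}^{(1)}&E_6^{(1)}&D_4^{(1)}\\[2pt]\hline
\rule{0pt}{13pt}\overline A&A_{2l}^{(2)}&A_{2l-1}^{(2)}&D_{l+1}^{(2)}&E_6^{(2)}&D_4^{(3)}\\
A&D_{2l+2}^{(1)}&D_{2l}^{(1)}&D_{l+2}^{(1)}&E_7^{(1)}&E_6^{(1)}
\end{array}
\]
Here $\mu$ has order $4$ for $A_{2l}^{(2)}$, order $3$ for $G_2^{(1)}$ and $D_4^{(3)}$, and order $2$ otherwise. Note that $E_8^{(1)}$ does not appear.

\begin{lemma}\label{fold}
Replacing each label by its orbit turns a model for $A$ into a model for $\overline A$ with the same coefficients. This preserves integrability, and multiplies the level by a nonzero constant.
\end{lemma}

\begin{proof}
The orbit sums $e_O,f_O,h_O$ satisfy the Chevalley relations for $\overline A$. The summands of $e_O$ commute, as do those of $f_O$, so both sums are locally nilpotent on any integrable module. Applying $\mathfrak{sl}_2$-theory to the adjoint module now gives the Serre relations. Finally, $K$ is $\mu$-invariant, so it is a nonzero central linear combination of the $h_O$.
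\end{proof}

From now on, $A$ is simply laced unless we say otherwise.

\section{Local relations}

Write $a_{xy}$ for $a_{\e(x),\e(y)}$. Put $\varphi_a(u)=(u+a)/(u-a)$, with $\varphi_0=1$ and $\varphi_a(\infty)=1$.

We start with arbitrary nonzero coefficients $c,c'$. For $x$ addable at $I$, define
\[
p_x(I)=-c(I,x)c'(I,x),\qquad p_x(I\cup x)=-p_x(I).
\]
The off-diagonal entries of all the $[X_i,Y_j]$ vanish if and only if
\begin{equation}\label{diamond}
c(I\cup x,y)\,c'(I\cup y,x)=c'(I,x)\,c(I,y)
\end{equation}
whenever $x\ne y$ are addable at $I$. The diagonal entries of $[X_i,Y_i]$ are
\begin{equation}\label{cross}
H_i(I)=\sum_{x\text{ active},\ \e(x)=i}p_x(I).
\end{equation}
These are the diamond and crossing relations used in \cite{DDW}.

\begin{lemma}\label{bond}
Assume \eqref{diamond}. For incomparable $x,y$ there are constants $r(x,y)=r(y,x)^{-1}$ such that, whenever $x$ and $y$ are addable at $I$,
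\[
c(I,y)\,c(I\cup y,x)=r(x,y)\,c(I,x)\,c(I\cup x,y),
\]
and likewise for $c'$. Moreover, $p_x(I\cup y)=r(x,y)p_x(I)$ whenever $x$ is active and $y$ is addable at $I$.
\end{lemma}

\begin{proof}
Put $\alpha_{xy}(I)=c(I\cup y,x)/c(I,x)$, and define $\alpha'_{xy}$ from $c'$ in the same way. Then \eqref{diamond} reads $\alpha_{yx}\alpha'_{xy}=1$, so
\[
\alpha_{xy}/\alpha_{yx}=\alpha'_{xy}/\alpha'_{yx}=\alpha_{xy}\alpha'_{xy}.
\]
It suffices to show that this number is unchanged when a third addable element $z$ is added to $I$. The ratio $T_x=\alpha_{xy}(I\cup z)/\alpha_{xy}(I)$ is symmetric in $y$ and $z$. Define $T_y$, $T_z$ and their primed versions similarly. By \eqref{diamond}, $T_xT'_z=1=T_yT'_z$. Hence $T_x=T_y$, as required.
\end{proof}

\begin{definition}
Let $x,y$ be compatible, with $a=a_{xy}\ne0$. Their \emph{separation} $s(x,y)=-s(y,x)\in\C\cup\{\infty\}$ is $0$ if $x=y$, and is $a$ if $x$ covers $y$. If $x$ and $y$ are incomparable, it is defined by $\varphi_a(s(x,y))=r(x,y)$; in this case $s(x,y)\ne\pm a$.

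A triple $x,y,z$ is \emph{additive} if either at least two of $s(x,y)$, $s(y,z)$, $s(z,x)$ are infinite, or all three are finite and have sum zero.
\end{definition}

\begin{lemma}\label{serre}
Assume \eqref{diamond}. The Serre relations for the $X_i$, and those for the $Y_i$, are each equivalent to the following three conditions.
\begin{itemize}
\item[(S1)] Compatible elements $x,y$ with $a_{xy}=0$ are incomparable, and $r(x,y)=1$.
\item[(S2)] No convex three-element chain has labels $i,i,j$, in any order, with $i\sim j$.
\item[(S3)] Three pairwise compatible elements with such labels form an additive triple.
\end{itemize}
\end{lemma}

\begin{proof}
Condition (S1) says that $[X_i,X_j]=0$ when $a_{ij}=0$. For $i\sim j$, consider the entry of $X_i^2X_j-2X_iX_jX_i+X_jX_i^2$ that adds a convex set $\{x,x',y\}$ with labels $i,i,j$. If this set is a chain, the entry is a single nonzero term.

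Otherwise the three elements are pairwise compatible. Suppose first that their separations are finite. By Lemma~\ref{bond}, the product of the coefficients along an ordering $\omega$ of the set is a fixed nonzero multiple of
\[
\operatorname{sgn}(\omega)\prod_{q\text{ before }q'}\bigl(s(q',q)+a_{qq'}\bigr).
\]
This expression vanishes exactly when $\omega$ is not a linear extension. Sum over the six orderings, with weight $-2$ when $y$ is in the middle and weight $1$ otherwise. The result is
\[
\pm8\bigl(s(x,x')+s(x',y)+s(y,x)\bigr).
\]
In general the same calculation applies after homogenizing in each separation separately. The sum is then nonzero if exactly one separation is infinite, and zero if at least two are. The argument for the $Y_i$ is identical.
\end{proof}

The next result is the residue construction mentioned in the introduction.

\begin{proposition}\label{residue}
Let $E$ satisfy \textup{(S2)}. Suppose given $w:E\to\C$ and rational functions $\Psi_i^I(u)$ $(i\in P,\ I\in\B)$ with $\Psi_i^I(\infty)=1$, such that:
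\begin{itemize}
\item[(C1)] if $x$ covers $y$, then $w(x)-w(y)=a_{xy}\ne0$;
\item[(C2)] if $y$ is addable at $I$, then $\Psi_i^{I\cup y}(u)=\varphi_{a_{i,\e(y)}}(u-w(y))\,\Psi_i^I(u)$;
\item[(C3)] the poles of $\Psi_i^I$ are simple, and $w$ maps the active elements labelled $i$ bijectively onto them.
\end{itemize}
Fix any total order $\prec$ on $E$, and let $\one_I$ be the indicator function of $I$. Then
\[
c(I,x)=\prod_y\varphi_{a_{xy}}\bigl(w(x)-w(y)\bigr)^{\one_I(y)-\one_{I_0}(y)},
\qquad
c'(I,x)=-\frac{\Res_{w(x)}\Psi^I_{\e(x)}}{2\,c(I,x)}
\]
define a model, where the product is over the $y\succ x$ that are incomparable with $x$. The coefficient of $u^{-1}$ in the expansion of $\Psi_i^I$ at $\infty$ is $2H_i(I)$.
\end{proposition}

\begin{proof}
Let $x\ne y$ be addable at $I$, and put $r(x,y)=\varphi_{a_{xy}}(w(x)-w(y))$. By (C2) and (C3), adding $y$ multiplies the nonzero residue at $w(x)$ by $r(x,y)$, and this factor is finite and nonzero. If $x\prec y$, then in the notation of Lemma~\ref{bond}
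\[
\alpha_{xy}=r(x,y),\qquad\alpha_{yx}=\alpha'_{xy}=1,\qquad\alpha'_{yx}=r(y,x).
\]
So \eqref{diamond} holds, and $s(x,y)=w(x)-w(y)$ whenever it is defined. Together with (C1), this gives (S1) and (S3).

Since $\varphi_2(0)=-1$, the residue at $w(x)$ is $2p_x(I)$ for removable as well as addable $x$. The last assertion therefore follows from \eqref{cross}. It implies \eqref{wt}, because $\varphi_a(u)=1+2au^{-1}+\cdots$.
\end{proof}

\section{Full heaps and faithful models}

We record a family of rational functions $\Psi_i$ with $\Psi_i(\infty)=1$ by its \emph{divisor} $D$, where $\Psi_i(u)=\prod_t(u-t)^{-D_i(t)}$. Thus $\sum_tD_i(t)=0$, and the coefficient of $u^{-1}$ in $\Psi_i$ is $\sum_t tD_i(t)$.

For a function $m:P\times\C\to\Z$, written $m_i(t)$, define
\[
(\Delta m)_i(t)=m_i(t-1)+m_i(t+1)-\sum_{j\sim i}m_j(t).
\]
If $\one_{j,t}$ is the indicator function of $(j,t)$, then (C2) says that
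\begin{equation}\label{move}
D^{I\cup y}-D^I=\Delta\bigl(\one_{\e(y),w(y)+1}-\one_{\e(y),w(y)-1}\bigr).
\end{equation}
For any vector $\delta=(\delta_i)$, the function $b(t)=\sum_i\delta_im_i(t)$ satisfies
\begin{equation}\label{second}
\sum_i\delta_i(\Delta m)_i(t)=b(t-1)-2b(t)+b(t+1)+\sum_j(A\delta)_j\,m_j(t).
\end{equation}
In affine type we take $\delta$ to be the primitive positive integer vector with $A\delta=0$, so that $K=\sum\delta_ih_i$. Then \eqref{second} gives
\begin{equation}\label{zero}
\sum_i\delta_i\sum_t t\,(\Delta m)_i(t)=0\qquad\text{if $m$ has finite support}.
\end{equation}

Both constructions in this section start from a poset $G$ with labels in $P$ and a function $\tau:G\to\mathbb Q$. We take $E$ to be the product poset $G\times\Z$ or $G\times\N$, where $\N=\{0,1,\dots\}$, and put
\[
\e(g,k)=\e(g),\qquad w(g,k)=\tau(g)+2k,\qquad I_0=\{(g,k)\in E:k<0\}.
\]
A state $I$ is determined by the order-reversing function $\pi(g)=\min\{k:(g,k)\notin I\}$. We set
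\begin{equation}\label{var}
\zeta_g=\tau(g)+2\pi(g)-1,\qquad m^I=\sum_{g\in G}\one_{\e(g),\zeta_g},\qquad D^I=\Delta m^I.
\end{equation}
Then \eqref{move} holds automatically. The only possible active elements are $(g,\pi(g))$ and $(g,\pi(g)-1)$, on which $w$ takes the values $\zeta_g+1$ and $\zeta_g-1$.

The first construction is that of \cite{GKLO,BFN}.

\begin{proposition}\label{free}
Every simply laced affine algebra has a model of level zero on the lattice $\Z^h$, where $h=\sum\delta_i$. In particular, $E_8^{(1)}$ has one on $\Z^{30}$.
\end{proposition}

\begin{proof}
Let $G$ be an antichain with $\delta_i$ elements labelled $i$. Choose the $\tau(g)$ to be distinct modulo $\Z$, and let $E=G\times\Z$. Then $\sum_tD_i^I(t)=(A\delta)_i=0$, so $D^I$ defines functions $\Psi_i^I$. Their poles $\zeta_g\pm1$ are distinct and are not cancelled, so (C3) holds. Conditions (C1) and (S2) are clear, and the level is zero by \eqref{zero}.
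\end{proof}

In the simply laced case, a \emph{full heap} \cite[\S1]{G1} is a locally finite poset $F$ with labels in $P$ that has the following properties. Elements with equal or adjacent labels are comparable. The two labels in a covering relation are adjacent. The elements labelled $i$ form a chain isomorphic to $\Z$, and between two consecutive ones lie exactly two elements with labels adjacent to $i$.

A \emph{rank function} is a map $\rho:F\to\Z$ that increases by $1$ along each covering relation. Full heaps with rank functions exist in types $A_l^{(1)}$ $(l>1)$, $D_l^{(1)}$, $E_6^{(1)}$ and $E_7^{(1)}$ \cite[Appendix]{G1}. Fix one, and let $n_i(k)\in\{0,1\}$ be the number of its elements with label $i$ and rank $k$.

\begin{lemma}\label{mesh}
We have $n_i(k-1)+n_i(k+1)=\sum_{j\sim i}n_j(k)$.
\end{lemma}

\begin{proof}
Each element with label adjacent to $i$ lies between a unique pair $g<g'$ of consecutive elements labelled $i$. It suffices to show that the two such elements have ranks $\rho(g)+1$ and $\rho(g')-1$. This is clear if $\rho(g')=\rho(g)+2$. Otherwise they are the second and the penultimate terms of any saturated chain from $g$ to $g'$.
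\end{proof}

\begin{definition}
Let $F_+=\{g\in F:\rho(g)\ge1\}$ with the order of $F$, and let $F_-=\{g\in F:\rho(g)\le0\}$ with the opposite order. The \emph{cut heap} is the disjoint union $G=F_+\sqcup F_-$, with
\[
\tau(g)=-\rho(g)\quad(g\in F_+),\qquad\tau(g)=\rho(g)-\tfrac12\quad(g\in F_-).
\]
\end{definition}

The states of $G\times\N$ are the pairs of finitely supported order-reversing maps $F_\pm\to\N$, that is, pairs of reverse plane partitions.

\begin{theorem}\label{cut}
Let $G$ be a cut heap and $E=G\times\N$. The divisors \eqref{var} define functions that satisfy the hypotheses of Proposition~\ref{residue}, with
\begin{equation}\label{vac}
\Psi_i^\emptyset(u)=\left(\frac{u+2}{u+\frac12}\right)^{n_i(0)}\left(\frac{u+\frac32}{u+1}\right)^{n_i(1)}.
\end{equation}
The resulting model of $\g$ is faithful, and has rational coefficients and finite dimensional weight spaces.
\end{theorem}

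\begin{proof}
Condition (C1) is immediate. A convex three-element chain in a product poset lies in a copy of one factor. In $\N$ its labels are all equal, and in $G$ the labels $i,j,i$ are excluded by fullness. So (S2) holds.

At the empty state, the contribution of $F_+$ to $m_i(-k-1)$ is $n_i(k)$ for $k\ge1$, and zero for $k\le0$. By Lemma~\ref{mesh}, its contribution to $D_i$ is $n_i(1)$ at $-1$, is $-n_i(0)$ at $-2$, and is zero elsewhere. The half $F_-$ is the upper half of the dual heap, with rank function $1-\rho$ and with $\tau$ shifted by $\frac12$. This gives \eqref{vac}. By \eqref{move}, every $D^I$ is therefore the divisor of a family $\Psi^I$, and (C2) holds.

The two halves contribute in different cosets of $\Z$, so it is enough to check (C3) for $F_+$. If $g<g'$ in $F_+$, then
\[
\zeta_g-\zeta_{g'}=2(\pi(g)-\pi(g'))+\rho(g')-\rho(g)\ge1,
\]
with equality if and only if $g'$ covers $g$ and $\pi(g)=\pi(g')$. In particular, the $\zeta_g$ with $\e(g)=i$ are distinct. If neither of $t\pm1$ is among them, then $\Psi_i^I$ has no pole at $t$, and no active element labelled $i$ has $w=t$. Three cases remain.

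Suppose that only $t-1=\zeta_g$ occurs. Every $g'$ with $\e(g')\sim i$ is comparable with $g$. Hence $D_i^I(t)$ is $1$ minus the number of lower covers $g'$ of $g$ with $\pi(g')=\pi(g)$. So there is a pole, necessarily simple, exactly when $(g,\pi(g))$ is addable.

Suppose that only $t+1=\zeta_g$ occurs. In the same way, there is a simple pole exactly when $\pi(g')<\pi(g)$ for every upper cover $g'$ of $g$. Since $g$ has an upper cover, this says that $(g,\pi(g)-1)$ exists and is removable.

Finally, suppose that $t+1=\zeta_g$ and $t-1=\zeta_{g'}$ both occur. Then $g<g'$, their ranks differ by $2$, and $\pi(g)=\pi(g')$. The elements with label adjacent to $i$ and $\zeta=t$ are the two elements between $g$ and $g'$. So $D_i^I(t)=0$, and neither candidate is active. This proves (C3).

By \eqref{vac}, $H_i(\emptyset)=\frac14(3n_i(0)+n_i(1))$. The level $\sum\delta_iH_i(\emptyset)$ is thus positive, and Lemma~\ref{kernel} shows that the model is faithful. Weight spaces are finite dimensional because there are finitely many states of each size.
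\end{proof}

\begin{example}
In type $A_l^{(1)}$, let $F$ be the chain $\Z$, labelled by residues modulo $l+1$. Then $\B$ is the product of two copies of Young's lattice, and the level is $1$. On the lowest weight vector $v_\emptyset$, the elements $h_0$ and $h_1$ act as $\frac34$ and $\frac14$.
\end{example}

\section{Rigidity of models over trees}

In this section $\Gamma$ is a simply laced tree, and we fix an arbitrary model over $\Gamma$. Our aim is a converse to Proposition~\ref{residue}. The main task is to define separations between elements whose labels are far apart.

If $x$ is active at $I$ and $j\sim\e(x)$, let $L_j(x,I)$ be the set of elements $y$ labelled $j$ that are active at $I$ and have $s(x,y)\ne\infty$.

\begin{lemma}\label{witness}
If $L_j(x,I)$ is empty, then $L_j(x,I\tog x)$ is not. In this case $x$ is incomparable with every other element labelled $j$ or $\e(x)$ that is active at $I$.
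\end{lemma}

\begin{proof}
If both sets were empty, then $I$ and $I\tog x$ would have the same active elements $y$ labelled $j$, with the same values of $p_y$. This contradicts \eqref{wt} and \eqref{cross}.

An active element labelled $j$ and comparable with $x$ would lie in $L_j(x,I)$. Suppose that $x$ covers an active element $x'$ with the same label. Any $y\in L_j(x,I\cup x)$ is inactive at $I$, so it covers $x$. The chain $\{x',x,y\}$ is the difference of the states $I\cup\{x,y\}$ and $I\setminus x'$, so it is convex, contrary to (S2). The case where $x'$ covers $x$ is dual.
\end{proof}

\begin{proposition}\label{extend}
Separation extends to an antisymmetric function on all compatible pairs, in such a way that every triple of pairwise compatible elements is additive.
\end{proposition}

\begin{proof}
The \emph{span} of a pair is the distance in $\Gamma$ between its labels. By induction on $n\ge1$, we define $s$ on compatible pairs of span at most $n$ so that
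\begin{equation}\label{transport}
s(x,z)=s(x,y)+s(y,z)\qquad\text{for }y\in L_j(x,I).
\end{equation}
Here $x$ and $z$ are any elements active at $I$ with span between $1$ and $n$, and $j$ is the neighbour of $\e(x)$ in the direction of $\e(z)$. A sum with an infinite term is infinite. For $n=1$, this is (S3).

\emph{Step 1. If \eqref{transport} holds up to span $n$, then triples whose spans are at most $n$ are additive.} Let $x,x',x''$ be active at $I$. Triples with a repetition are trivially additive. For the others, we use induction on the size of the subtree spanned by their labels.

Suppose that the labels are equal and that $s(x,x')$ and $s(x,x'')$ are finite. Choose $j\sim\e(x)$. By Lemma~\ref{witness}, after toggling $x$ if necessary, there is $y\in L_j(x,I)$ and the triple is still active. Apply (S3) to $y$ and each pair from the triple. All the separations are then finite, with $s(q,q')=s(q,y)-s(q',y)$, so the triple is additive.

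If the labels are not all equal, some leaf of the subtree is the label of just one element, say $x$. Let $j$ be its neighbour in the subtree. Again we may assume that there is $y\in L_j(x,I)$, by Lemma~\ref{witness} and (S1). The triple $y,x',x''$ is additive by induction, and \eqref{transport} transfers this to $x,x',x''$.

\emph{Step 2. Span $2$.} Let $j$ be the vertex between $\e(x)$ and $\e(z)$. By (S1), $x$ and $z$ are incomparable. We consider only states at which both are active. Put
\[
L(I)=L_j(x,I)\cup L_j(z,I),\qquad f(y)=s(x,y)+s(y,z).
\]
We must show that $f$ takes a single value on the union of the sets $L(I)$, and we then define $s(x,z)$ to be that value.

If $y,y'\in L(I)$ and $f(y)$ is finite, then (S3) for $y,y',x$ and $y,y',z$ gives $f(y')=f(y)$. So $f$ is constant on each $L(I)$. Call $I$ \emph{occupied} if $L(I)$ is nonempty.

We claim that if $I$ and $I\cup q$ are both occupied, then $L(I)$ meets $L(I\cup q)$. If not, take $y\in L(I)$ and $y'\in L(I\cup q)$. Each is active at only one of the two states, so $y<q<y'$ is a convex chain. By (S1) and (S2), $\e(q)=j$. Then (S3) shows that $q$ lies in both sets, a contradiction.

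Now divide the states into squares $\{I,I\cup x,I\cup z,I\cup\{x,z\}\}$. By Lemma~\ref{witness}, every edge of a square has an occupied end. An element of $L(I\cup x)$ is active at the top corner if it is addable, and at the bottom corner if it is removable. Hence either at least three corners are occupied, or exactly the top and bottom corners are.

In the first case, $f$ is constant on the square by the claim. In the second case, each element of $L(I)$ is covered by both $x$ and $z$, and each element of $L(I\cup\{x,z\})$ covers both. So $f=0$ at both corners. Two squares that differ by one toggle must have a pair of corresponding occupied corners, so they give the same value of $f$. Remark~\ref{basic}\,(ii) completes the step.

\emph{Step 3. Span $n+1$, where $n\ge2$.} Let $j$ and $j'$ be the neighbours of $\e(x)$ and $\e(z)$ on the path between them. Given $I$ at which $x$ and $z$ are active, choose
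\[
y\in L_j(x,I)\cup L_j(x,I\tog x),\qquad y'\in L_{j'}(z,I)\cup L_{j'}(z,I\tog z).
\]
By (S1), toggling $x$ does not affect the activity of $y'$ or $z$, and toggling $z$ does not affect that of $x$ or $y$. So all four elements are active at some state. By Step~1,
\[
s(x,y)+s(y,z)=s(x,y)+s(y,y')+s(y',z)=s(x,y')+s(y',z).
\]
This value, $f(I)$, is therefore independent of both $y$ and $y'$.

It remains to show that $f(I\tog q)=f(I)$ when toggling $q$ keeps $x$ and $z$ active. This is clear if $q\in\{x,z\}$, or if $y$ or $y'$ can be used for $I\tog q$ as well. Otherwise $q$ is in a covering relation with each of $y$ and $y'$. The pairs $x,q$ and $q,z$ then have span at most $2$, and Step~1 shows that $s(x,q)$ is finite. For any choice of $y$ at either state, Step~1 applied to $x,y,q$ and $y,q,z$ now gives
\[
s(x,y)+s(y,z)=s(x,q)+s(q,z).
\]
So $f$ is constant, and we define $s(x,z)$ to be its value.
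\end{proof}

\begin{theorem}\label{rigid}
For any model over a simply laced tree, there are a partition of $E$ into finitely many classes and a function $w:E\to\C$ with the following properties.
\begin{itemize}
\item[(i)] Compatible elements $x,y$ have finite separation if and only if they lie in the same class, and then $s(x,y)=w(x)-w(y)$. In particular, \textup{(C1)} holds.
\item[(ii)] For each class $\kappa$, the functions
\[
\Psi_i^I(u)=1+\sum_{\substack{x\in\kappa\text{ active at }I\\ \e(x)=i}}\frac{2p_x(I)}{u-w(x)}
\]
satisfy \textup{(C2)} for $y\in\kappa$, and are unchanged by adding $y\notin\kappa$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{extend}, finite separation is an equivalence relation on the active elements of a state. On each equivalence class, $s$ is given by differences of a function $w$, unique up to a constant.

When $q$ is toggled, it stays active, and all elements that become active or inactive are equivalent to $q$. So the classes at $I$ and $I\tog q$ correspond bijectively, corresponding classes intersect, and we may transport $w$ by requiring agreement on the intersections. Around the square formed by two incomparable active elements, each class has a member that is active at all four corners. Transport around such a square is therefore trivial. By Remark~\ref{basic}\,(iii), transport from $I_0$ does not depend on the path. By Remark~\ref{basic}\,(ii), each element receives the same class and value at all states where it is active. This proves (i).

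For (ii), let $y$ be addable at $I$ and put $a=a_{i,\e(y)}$. If $a=0$ or $y\notin\kappa$, nothing changes, by Lemma~\ref{bond}. Otherwise consider
\[
R(u)=\Psi_i^{I\cup y}(u)-\varphi_a(u-w(y))\,\Psi_i^I(u),
\]
and let $x\in\kappa$ have label $i$ and be active at $I$ or $I\cup y$. If $w(x)=w(y)-a$, then $y$ covers $x$. Such an $x$ is active only at $I$, and its pole is cancelled by the zero of $\varphi_a$. If $w(x)=w(y)+a$, then $x$ covers $y$ and is active only at $I\cup y$. Every other $x$, including $y$ itself if $a=2$, is active at both states and satisfies
\[
p_x(I\cup y)=\varphi_a(w(x)-w(y))\,p_x(I).
\]
Hence $R(u)=\gamma/(u-w(y)-a)$ for some constant $\gamma$. The other classes contribute equally to $H_i(I)$ and $H_i(I\cup y)$, so the coefficient of $u^{-1}$ gives
\[
\gamma=2H_i(I\cup y)-2H_i(I)-2a=0.\qedhere
\]
\end{proof}

We do not assert (C3), since several active elements may share a value of $w$. We shall use only the following facts about the divisor $D^I$ of a class. It satisfies \eqref{move} and $D^I\le1$, and if $D_i^I(t)=1$, then some active element of the class has label $i$ and $w=t$.

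\section{Type $E_8^{(1)}$ and the classification}

We keep the hypotheses of \S4. The next lemma recovers, for an arbitrary model, a substitute for the function $m^I$ of \eqref{var}.

\begin{lemma}\label{major}
Let $D$ be the divisor of a class $\kappa$ at any state. There is a function $m:P\times\C\to\{0,1\}$, supported on finitely many cosets of $\Z$, such that $\Delta m\ge D$.
\end{lemma}

\begin{proof}
We may take the state to be $I_0$. It suffices to achieve the inequality on an arbitrary finite set $\Omega\subset P\times\C$. Compactness of $\{0,1\}^{P\times\C}$ then gives it everywhere, and we may replace $m$ by zero on the cosets where $D$ vanishes.

Consider pairs of states $I\subseteq I_0\subseteq I'$ for which $C=I'\setminus I$ has three properties: it lies in $\kappa$; the map $x\mapsto(\e(x),w(x))$ embeds it in $\Omega$; and it contains no covering relation between elements of equal label. The pair $I=I'=I_0$ is one example. Choose a pair with $|C|$ maximal. Since $C$ is convex, (C1) shows that $x<y$ in $C$ implies $\re w(x)>\re w(y)$.

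For a state $J$ with $I\subseteq J\subseteq I'$, put
\[
m^J=\sum_{x\in C\cap J}\one_{\e(x),w(x)+1}+\sum_{x\in C\setminus J}\one_{\e(x),w(x)-1}.
\]
By \eqref{move}, $\Delta m^J-D^J$ is independent of $J$. We take $m=m^{I_0}$.

If $m$ took the value $2$, there would be $x\in C\setminus I_0$ and $x'\in C\cap I_0$ with equal labels and $w(x)-w(x')=2$. We cannot have $x<x'$, because $I_0$ is an ideal. We cannot have $x'<x$, because $\re w$ decreases along $C$. But incomparable elements with equal labels cannot have separation $2$. So $m$ takes values in $\{0,1\}$.

Now fix $(i,t)\in\Omega$, and consider the state
\[
J=I\cup\{x\in C:\re w(x)>\re t\}.
\]
Then $(\Delta m^J)_i(t)=m_i^J(t-1)$, which is the number of elements of $C$ mapping to $(i,t)$. So the inequality can fail at $(i,t)$ only if there is no such element and $D_i^J(t)=1$. In that case some $x\in\kappa\setminus C$ with $\e(x)=i$ and $w(x)=t$ is active at $J$.

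If $x$ is addable at $J$, replace $I'$ by $I'\cup x$. No element of $C$ covers $x$. An element of $C$ labelled $i$ and covered by $x$ would have $w=t-2$, so it would lie outside $J$, which is impossible. If $x$ is removable at $J$, replace $I$ by $I\setminus x$. No element of $C$ is covered by $x$. An element of $C$ labelled $i$ and covering $x$ would have $w=t+2$, so it would lie in $J$, which is again impossible. Either way we contradict the maximality of $C$.
\end{proof}

\begin{proposition}\label{types}
Let $\Gamma$ be a simply laced tree.
\begin{itemize}
\item[(i)] If $\Gamma$ has affine type, the function $m$ of Lemma~\ref{major} satisfies $\Delta m=D$.
\item[(ii)] If $\Gamma$ has indefinite type, there is no model over $\Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
In case (i), \eqref{second} shows that on each coset of $\Z$ the function $b$ is convex outside a finite set. It is bounded and integer valued, so it is eventually constant in both directions. Its second differences therefore have sum zero. Since also $\sum_tD_i(t)=0$, the nonnegative numbers $\delta_i(\Delta m-D)_i(t)$ have sum zero, and so they all vanish.

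In case (ii), choose $\delta>0$ with $A\delta<0$ \cite[Theorem 4.3]{K}. Sum \eqref{second} over long intervals in the finitely many relevant cosets. The left side is nonnegative, and the sum of the second differences is bounded. So $m$ has finite support. Summing over all $t$ now gives $m=0$, whence $D\le0$ and $D=0$. As this holds for every class and state, all the $H_i(I)$ vanish, contrary to \eqref{wt}.
\end{proof}

What distinguishes $E_8^{(1)}$ is that two of its arms have coprime lengths.

\begin{lemma}\label{blocks}
Let $\Gamma$ have type $E_8^{(1)}$, and let $m:P\times\Z\to\{0,1\}$. If $\Delta m$ has finite support, then so does $m$.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider large positive $t$. Let $o$ be the branch vertex. The three arms, each including $o$, have $\ell=2,3,6$ vertices. Number the vertices of one arm $1,\dots,\ell$, starting at the leaf. The equations $\Delta m=0$ give, by induction on $k\le\ell$,
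\[
m_k(t)=m_1(t-k+1)+m_1(t-k+3)+\dots+m_1(t+k-1).
\]
Since $m_o\le1$, this arm divides the support of $m_o$ into disjoint \emph{blocks}, each consisting of $\ell$ consecutive integers of one parity. Moreover, $m_{\ell-1}(t)=1$ exactly when $t-1$ and $t+1$ lie in one block.

The equation at $o$ thus says that $m_o(t-1)+m_o(t+1)$ is the number of arms for which $t-1$ and $t+1$ lie in one block. If only one of the two terms were $1$, that number would be $0$. So $m_o$ is eventually constant on each parity class.

If the constant were $1$, the parity class would be tiled by the blocks of each arm, and each gap would be a block boundary for exactly one arm. But tilings by blocks of lengths $2$ and $3$ have a common boundary. So $m_o(t)=0$ for large $t$, and the displayed formula gives the same conclusion at all other vertices.
\end{proof}

\begin{theorem}\label{e8}
Every model of type $E_8^{(1)}$ has level zero, and no such model is integrable.
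\end{theorem}

\begin{proof}
Fix a class. By Proposition~\ref{types} and Lemma~\ref{blocks}, at each state we have $D^I=\Delta m^I$, with $m^I$ finitely supported and $\{0,1\}$-valued. The class contributes $\frac12\sum_i\delta_i\sum_t tD_i^I(t)$ to the level, and this is zero by \eqref{zero}.

If $m\ne0$ is any finitely supported function and $(i,t)$ is a point of its support with $\re t$ maximal, then $(\Delta m)_i(t+1)=m_i(t)$. Hence $m^I$ is unique, and \eqref{move} gives
\[
m^{I\cup y}=m^I+\one_{\e(y),w(y)+1}-\one_{\e(y),w(y)-1}
\]
for $y$ in the class.

By \eqref{wt}, we can choose the class and the state so that $D^I\ne0$. Take $(i,t)$ as above for $m^I$. Then $D_i^I(t+1)=1$, so some active $x_1$ in the class has label $i$ and $w(x_1)=t+1$. Removing $x_1$ would give $m_i(t+2)=-1$, so $x_1$ is addable.

At $I\cup x_1$ the argument can be repeated with $(i,t+2)$. We obtain successively addable elements $x_1,x_2,\dots$, all labelled $i$, with $s(x_{k+1},x_k)=2$. They therefore form a chain. The coefficient of $v_{I\cup\{x_1,\dots,x_k\}}$ in $X_i^kv_I$ is a single nonzero product, so $X_i$ is not locally nilpotent.
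\end{proof}

We now drop the assumption that $A$ is simply laced.

\begin{theorem}\label{main}
Let $\g$ be any affine Kac--Moody algebra, twisted or untwisted.
\begin{itemize}
\item[(i)] There is a lattice model of $\g$ whose kernel is precisely $\C K$.
\item[(ii)] There is a faithful lattice model of $\g$ if and only if $\g$ is not of type $E_8^{(1)}$. It may then be chosen with rational coefficients and finite dimensional weight spaces.
\item[(iii)] There is an integrable lattice model of $\g$ if and only if $\g$ is not of type $E_8^{(1)}$. It may then be chosen with all coefficients equal to $1$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemmas~\ref{kernel} and~\ref{fold}, the existence statements reduce to the simply laced case. There, (i) follows from Proposition~\ref{free}, and existence in (ii) from Theorem~\ref{cut}. Folding preserves finite dimensionality of the weight spaces, since there are still finitely many states of each size. For (iii), Green's result \cite[Lemma 2.7 and Theorem 3.1]{G1} is that the proper ideals of a full heap form a model with all coefficients $1$ and $X_i^2=Y_i^2=0$. Both nonexistence statements follow from Theorem~\ref{e8}.
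\end{proof}

\section{Applications and questions}

It is natural to ask whether the models of Theorem~\ref{cut} could be replaced by integrable lowest weight modules, as they can in type $A$. One may also ask whether more general finite posets would supply the construction of $E_8$ that is missing from \cite{Wi} and \cite[Theorem 6.7]{G1}. The rigidity theorem answers the second question, and also the first in the simply laced case.

\begin{proposition}\label{least}
Over a diagram of type $E_8$, $D_l^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$ or $E_8^{(1)}$, no integrable model has a least state. In particular, the Lie algebra $E_8$ has no model on a finite distributive lattice.
\end{proposition}

\begin{proof}
A least state must be $\emptyset$. Since $v_\emptyset$ is killed by all the $Y_i$ but not by all the $X_i$, integrability gives $H_i(\emptyset)\ne0$ for some $i$. Fix a class $\kappa$ with $D=D^\emptyset\ne0$, and choose $(j,t_0)$ in the support of $D$ with $\re t_0$ minimal. We first show that $D_j(t_0)=1$.

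Let $Q$ be the ideal of those $x\in\kappa$ such that every $y\le x$ has label $j$. It has finitely many elements of each height, and $w$ increases by $2$ along its covering relations. So $J_t=\{x\in Q:\re w(x)<\re t\}$ is a state. Let $n(t)$ be the number of $x\in Q$ with $w(x)=t$. By \eqref{move},
\[
D_j(t)+n(t-2)=D_j^{J_t}(t)\le\min(1,n(t)).
\]
If $Q$ were infinite, this would give $n(t)=n(t+2)=\dots=1$ for some $t$ of large real part. These elements would form a chain, successively addable to $J_t$, contrary to integrability. So $Q$ is finite, and summing over $t$ forces $D_j(t)=n(t)-n(t-2)$. The choice of $t_0$ gives $n(t_0-2)=0$. Thus $D_j(t_0)$ is positive, and so equals $1$.

Add to $\emptyset$ an element of $\kappa$ with label $j$ and $w=t_0$. Then, for $k=1,2,\dots$ in turn, add one element of $\kappa$ with label $i$ and $w=t_0-k$ for each $i$ such that the current $\Psi_i$ has a pole there. Let $n_i^k$ count the elements labelled $i$ added at stage $k$, with $n^{-1}=0$. Since all poles are simple, \eqref{move} gives
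\[
n_i^{k+1}=\max\Bigl(0,\ \sum_{i'\sim i}n_{i'}^k-n_i^{k-1}\Bigr)\le1.
\]
In affine type, $b_k=\sum_i\delta_in_i^k$ is convex in $k$, with $b_{-1}=0<b_0$. It is therefore unbounded, a contradiction. In type $E_8$ with Bourbaki's numbering, the recursion starting from $j=1,\dots,8$ gives the value $2$ at the branch vertex at stage $8,5,3,2,3,4,5,14$ respectively. This is again a contradiction.
\end{proof}

Reversing the order and exchanging $X_i$ with $Y_i$ gives the same result for greatest states. Thus no nontrivial integrable highest weight module of type $D_l^{(1)}$ or $E_l^{(1)}$, and in particular no basic representation of these types, is afforded by a lattice model.

We have not classified the affine algebras that have a model which is both faithful and integrable. It would be interesting to know whether there are any beyond the four families covered by Fock spaces; type $G_2^{(1)}$ is a natural test case. Our proof of Theorem~\ref{rigid} uses both the absence of circuits and the absence of multiple edges, and we do not know whether Proposition~\ref{types}\,(ii) holds for every diagram of indefinite type. Finally, we have described only the action of the Chevalley generators. One would like a closed formula for the other root vectors in Theorem~\ref{cut}, in the manner of the root heaps of \cite{G1}.

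\end{document}
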